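\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
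\newcommand{\half}{\frac{1}{2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xb}{\overline{X}}

\begin{document}

\title[Deviations for stochastic Volterra systems]{Large and moderate deviations for stochastic Volterra systems from Schilder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pathwise large and moderate deviations principles of Jacquier and Pannier for stochastic Volterra systems with singular kernels and non-Lipschitz coefficients.
Both follow from Schilder's theorem by a covering argument, whose inputs are one moment estimate and one application of Bernstein's inequality.
Neither the weak convergence of controlled processes nor a compactness analysis of the limiting equation is needed.
When the functions dominating the coefficients are locally bounded, pathwise uniqueness is not needed either.
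The results therefore cover the rough Heston model, in which it is now known to fail.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the small-noise asymptotics of the stochastic Volterra equations (SVEs)
\begin{equation}\label{eq:SVE}
X^\ep_t = X^\ep_0+\int_0^t K(t,s)\,b_\ep(s,X^\ep_s)\ds+\vartheta_\ep\int_0^t K(t,s)\,\sigma_\ep(s,X^\ep_s)\,\D W_s,\qquad t\in[0,T],
\end{equation}
where $X_0^\ep\in\bR^d$, $W$ is an $m$-dimensional Brownian motion, $\vartheta_\ep>0$ vanishes with~$\ep$, and~$K$ may blow up on the diagonal.
Such equations underlie rough volatility modelling~\cite{ALP19,ER19,GJR18}.
There the coefficients are often square roots or exponentials, so that Lipschitz continuity or linear growth is lost, along with the Markov and semimartingale properties.

A family $\{Z^\ep\}$ in a Polish space obeys a Large Deviations Principle (LDP) with speed~$\delta_\ep^{-2}$ and rate function~$I$ if~$I$ has compact level sets and, for all open~$O$ and closed~$F$,
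\[
\liminf_{\ep\downarrow0}\delta_\ep^2\log\bP(Z^\ep\in O)\ge-\inf_O I,
\qquad
\limsup_{\ep\downarrow0}\delta_\ep^2\log\bP(Z^\ep\in F)\le-\inf_F I.
\]
A Moderate Deviations Principle (MDP) for~$X^\ep$ is an LDP with speed~$h_\ep^2$ for $(X^\ep-\Xb)/(\vartheta_\ep h_\ep)$, where~$\Xb$ is the limit of~$X^\ep$, $h_\ep\to\infty$ and $\vartheta_\ep h_\ep\to0$.

For Lipschitz coefficients, an LDP was obtained by Nualart and Rovira~\cite{NR00} with regular kernels and by Zhang~\cite{Zhang08} with singular ones, and an MDP with regular kernels appeared in~\cite{LWYZ17}.
Jacquier and Pannier~\cite{JP22} established both principles for continuous coefficients of possibly superlinear growth, allowing the limiting equation of the LDP to have several solutions.
Their proof, the only one we know of in this generality, follows the weak convergence approach~\cite{BD98,BD00,CF14}, as does later work such as~\cite{LHG24}.
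They start from the Bou\'e--Dupuis formula and extend an abstract Laplace principle.
They then bound the moments of a controlled equation, prove its tightness, identify its weak limits, and show that the rate function has compact level sets.
These four steps are then adapted to the MDP.
Pathwise uniqueness is used throughout, to write~$X^\ep$ as a function of~$W$.

We replace this programme by one observation: if a path~$\phi$ does \emph{not} solve the limiting equation with control~$v$, then it is superexponentially unlikely that~$X^\ep$ is near~$\phi$ while~$\vartheta_\ep W$ is near $\int_0^\cdot v_s\ds$.
Indeed, the equation fails at some fixed time~$t$.
Once~$t$ is frozen the kernel is just a square-integrable function, and the event forces an ordinary martingale with a small bracket to take a large value.
Exponential tightness and two finite coverings then carry the bounds of Schilder's theorem from~$\vartheta_\ep W$ to~$X^\ep$, and compactness of the level sets comes as a by-product.
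The same two estimates give the MDP, and the convolution structure plays no role in them.

The ingredients have a history.
Comparing a solution with its skeleton when the noise is near a given path is Azencott's method~\cite{Azencott80}; see also~\cite{BC11,NR00}.
In its usual form it requires a skeleton which is a continuous function of the control, whereas we test one equation at one time and need no stability estimate.
Closest to our argument is the strategy of proving exponential tightness and then showing that the limiting rate function lives on solutions of the equation.
For semimartingales it was developed by Puhalskii~\cite{Puhalskii04}, Garcia~\cite{Garcia08}, Ganguly~\cite{Ganguly18}, and Huang, Wei and Duan~\cite{HWD19}; our coverings take the place of their subsequential LDPs.
Using moments of order equal to the speed is a known device, see for instance~\cite{XZ09}, and the appendix relies on F\"ollmer's drift~\cite{Follmer85,Lehec13}.

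Section~\ref{sec:framework} lists the tools and the hypotheses.
Section~\ref{sec:main} contains the covering argument, the two estimates and the main results, Theorems~\ref{thm:LDP} and~\ref{thm:MDP}, and ends by checking that these contain the theorems of~\cite{JP22}.
Section~\ref{sec:rvol} applies them to the rough Heston model.
The appendix is needed only when the functions dominating the coefficients are not locally bounded, which~\cite{JP22} allows but which occurs in none of its applications.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General framework}\label{sec:framework}

\subsection{Notations}
Let $\bT:=[0,T]$, and let $\cW^d$ be the space of continuous maps $\bT\to\bR^d$, with supremum norm~$\norm{\cdot}_\bT$ and open balls $B(\phi,\rho)$.
The norm of $L^p:=L^p(\bT)$ is~$\norm{\cdot}_p$.
Controls are $\bR^m$-valued, and $w^v:=\int_0^\cdot v_s\ds$.
We write~$\cA_N$ for the set of progressively measurable controls with $\norm{v}_2^2\le N$ almost surely.
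The parameter~$\ep$ is always taken small enough, and constants~$C$ may change from line to line but do not depend on it.

A \emph{scale} is a family $\delta_\ep>0$ tending to zero. Given a scale and events~$A_\ep$, set
\[
\cL(A_\ep):=\limsup_{\ep\downarrow0}\delta_\ep^2\log\bP(A_\ep),
\qquad\text{so that}\qquad
\cL(A_\ep\cup A'_\ep)=\cL(A_\ep)\vee\cL(A'_\ep).
\]
A family $\{Z^\ep\}$ in~$\cW^d$ is \emph{exponentially tight} if for each $c>0$ there is a compact set~$Q_c$ with $\cL(Z^\ep\notin Q_c)\le-c$.
A family $\{\zeta^\ep\}$ in $[0,\infty]$ is \emph{exponentially bounded} if $\cL(\zeta^\ep>L)\to-\infty$ as $L\to\infty$.

We rely on three classical facts.
Schilder's theorem~\cite[Theorem 5.2.3]{DZ98} states that~$\delta_\ep W$ obeys an LDP in~$\cW^m$ with speed~$\delta_\ep^{-2}$ and rate function~$S$, where $S(w^v)=\half\norm{v}_2^2$ for $v\in L^2$ and $S=\infty$ elsewhere.
Next, a real continuous local martingale~$M$ with $M_0=0$ satisfies the Burkholder--Davis--Gundy inequality in the form~\cite{CK91}
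\begin{equation}\label{eq:BDG}
\norm{M_T}_{L^p(\Omega)}\le2\sqrt p\,\norm{\langle M\rangle_T^{1/2}}_{L^p(\Omega)},\qquad p\ge2,
\end{equation}
and Bernstein's inequality~\cite[Exercise IV.3.16]{RY99}
\begin{equation}\label{eq:Bernstein}
\bP\big(\abs{M_T}\ge x,\ \langle M\rangle_T\le y\big)\le2\exp\big(-x^2/(2y)\big),\qquad x,y>0.
\end{equation}

\subsection{Framework}
The coefficients $b_\ep:\bT\times\bR^d\to\bR^d$ and $\sigma_\ep:\bT\times\bR^d\to\bR^{d\times m}$ and the kernel $K:\bT^2\to\bR^{d\times d}$ are Borel, with $K(t,s)=0$ for $s>t$.
For each~$\ep$ we are given a continuous adapted solution~$X^\ep$ of~\eqref{eq:SVE}, on a filtered probability space which satisfies the usual conditions and may depend on~$\ep$.

\begin{assumption}\label{assu:K}
There are $r\in(2,\infty)$ and $a>0$ with $\norm{K(t,\cdot)-K(t',\cdot)}_r\le C\abs{t-t'}^a$ for all $t,t'\in\bT$.
\end{assumption}

All the kernels of~\cite{JP22} qualify, by Lemma~\ref{lem:kernels} below.
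We fix~$q$ by $1/q+1/r=1/2$, so that H\"older's inequality gives
\begin{equation}\label{eq:K}
\big\lVert\big(K(t,\cdot)-K(t',\cdot)\big)f\big\rVert_2\le C(t-t')^a\Big(\int_0^t\abs{f_s}^q\ds\Big)^{1/q},\qquad 0\le t'\le t\le T.
\end{equation}
For $t'=0$ the left-hand side is $\norm{K(t,\cdot)f}_2$.
Our hypotheses keep the labels they have in~\cite{JP22}.

\begin{itemize}
\item[\textbf{H1.}] $X_0^\ep\to x_0$ in~$\bR^d$.
\item[\textbf{H2.}] $b_\ep\to b$ and $\sigma_\ep\to\sigma$ uniformly on compact sets. The limits are locally bounded, and are continuous in~$x$ uniformly in~$t$.
\item[\textbf{H3.}] There are a set $\Upsilon\subset\{1,\dots,d\}$ and a Borel function $\Gamma:\bR^d\to[0,\infty)$, depending only on $x^{(\Upsilon)}:=(x^{(i)})_{i\in\Upsilon}$, such that whenever $K_{ij}\not\equiv0$ the $j$-th rows of the coefficients satisfy
\[
\abs{b^{(j)}_\ep(t,x)}+\abs{\sigma^{(j)}_\ep(t,x)}\le
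\begin{cases}
C\big(1+\abs{x^{(\Upsilon)}}\big),&\text{if }i\in\Upsilon,\\
C\big(1+\abs{x}+\Gamma(x)\big),&\text{if }i\notin\Upsilon.
\end{cases}
\]
\end{itemize}
Condition \textbf{H3} covers the autonomous subsystems of~\cite[H3b]{JP22}, and plain linear growth~\cite[H3a]{JP22} is the case $\Upsilon=\{1,\dots,d\}$, $\Gamma=0$.
Rows of the coefficients that meet a null column of~$K$ enter no equation, and we set them to zero. Then
\begin{equation}\label{eq:growth}
\abs{b_\ep(t,x)}+\abs{\sigma_\ep(t,x)}\le C\big(1+\abs{x}+\Gamma(x)\big).
\end{equation}

\begin{remark}
In~\cite{JP22}, \textbf{H2} is worded with pointwise convergence, but the locally uniform version is stated immediately afterwards and is the one used in the proofs. It has to be read as part of the hypothesis.
Take $d=1$, $K(t,s)=\one_{s\le t}$, $\sigma_\ep=0$, $X^\ep_0=\ep$ and $b_\ep(t,x)=(1-\abs{x-t-\ep}/\ep)^+$.
Then $b_\ep\to0$ pointwise, yet $X^\ep_t=t+\ep$ does not tend to zero.
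\end{remark}

The last hypothesis enters only through the second alternative of the definition which follows it.
\begin{itemize}
\item[\textbf{H4.}] Pathwise uniqueness holds for~\eqref{eq:SVE}, so that $X^\ep=\cG^\ep(W)$ for a Borel map $\cG^\ep:\cW^m\to\cW^d$.
\end{itemize}

\begin{definition}\label{def:adm}
A Borel function $\Phi:\bR^d\to[0,\infty)$ is \emph{admissible at scale~$\delta_\ep$} if either
\begin{enumerate}[(a)]
\item $\Phi$ is locally bounded, or
\item \textbf{H4} holds and there is $\ep_0>0$ such that, for every $N>0$,
\[
\sup\Big\{\bE\Big[\Phi\big(\cG^\ep(W+\delta_\ep^{-1}w^v)_t\big)^q\Big]:\ t\in\bT,\ v\in\cA_N,\ \ep<\ep_0\Big\}<\infty.
\]
\end{enumerate}
\end{definition}

Alternative~(b) is the one assumed in~\cite{JP22}. We use it through the next lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:adm}
In case~(b), $\norm{\Phi(X^\ep)}_q$ is exponentially bounded at scale~$\delta_\ep$.
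\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large and moderate deviations}\label{sec:main}

\subsection{A covering argument: the abstract setting}
Fix a scale~$\delta_\ep$, and let~$Z^\ep$ be $\cW^d$-valued random variables, each defined on the same space as a Brownian motion~$W$.
To each $v\in L^2$ attach a set $\cG^0_v\subset\cW^d$, and define, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:I}
I(\phi):=\inf\Big\{\half\norm{v}_2^2:\ v\in L^2,\ \phi\in\cG^0_v\Big\}.
\end{equation}

\begin{assumption}\label{assu:relax}
If $I(\phi)<\infty$ and $\rho>0$, there is $v\in L^2$ with $\cG^0_v\subset B(\phi,\rho)$ and $\half\norm{v}_2^2\le I(\phi)+\rho$.
\end{assumption}

\begin{remark}\label{rem:relax}
This holds when no~$\cG^0_v$ has more than one point.
It also follows from~\cite[Assumption~3.3]{JP22}, which provides a path~$\phi'$ with $\norm{\phi-\phi'}_\bT\vee\abs{I(\phi)-I(\phi')}\le\rho/2$ and a control~$v$ with $\cG^0_v=\{\phi'\}$ and $\half\norm{v}_2^2\le I(\phi')+\rho/2$.
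\end{remark}

\begin{theorem}\label{thm:abstract}
Suppose that Assumption~\ref{assu:relax} holds, that $\{Z^\ep\}$ is exponentially tight, and that
\begin{equation}\label{eq:exclusion}
\lim_{\rho\downarrow0}\cL\big(Z^\ep\in B(\phi,\rho),\ \delta_\ep W\in B(w^v,\rho)\big)=-\infty
\end{equation}
whenever $v\in L^2$ and $\phi\notin\cG^0_v$.
Then $\{Z^\ep\}$ obeys an LDP with speed~$\delta_\ep^{-2}$ and rate function~$I$.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Let $0<c<I(\phi)$.
For every point~$w^v$ of the compact set $\{S\le c\}$ we have $\phi\notin\cG^0_v$, so the quantity under the limit in~\eqref{eq:exclusion} is at most~$-c$ for some radius~$\rho_v$.
Cover $\{S\le c\}$ by finitely many balls $B(w^v,\rho_v)$, with union~$V$ and smallest radius~$\rho$.
Schilder's theorem gives $\cL(\delta_\ep W\notin V)\le-c$, and hence
\begin{equation}\label{eq:local}
\cL\big(Z^\ep\in B(\phi,\rho)\big)\le-c.
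\end{equation}
If~$F$ is closed and $0<c<\inf_FI$, finitely many such balls cover $F\cap Q_c$, so that $\cL(Z^\ep\in F)\le-c$.

\emph{Lower bound.}
Let~$O$ be open and $c>\inf_OI$.
By Assumption~\ref{assu:relax} there is~$v$ with $\cG^0_v\subset O$ and $S(w^v)<c$.
Thus~\eqref{eq:exclusion} applies to every point~$\phi$ of the compact set $Q_c\setminus O$, and a finite covering of this set yields $\rho>0$ with
$\cL\big(Z^\ep\notin O,\ \delta_\ep W\in B(w^v,\rho)\big)\le-c$.
Now
\[
\bP(Z^\ep\in O)\ge\bP\big(\delta_\ep W\in B(w^v,\rho)\big)-\bP\big(Z^\ep\notin O,\ \delta_\ep W\in B(w^v,\rho)\big).
\]
By Schilder's theorem the first term is at least $\exp\{-(S(w^v)+o(1))\delta_\ep^{-2}\}$, so the second is negligible in comparison.
Therefore $\liminf_{\ep\downarrow0}\delta_\ep^2\log\bP(Z^\ep\in O)\ge-c$.

\emph{Level sets.}
Comparing the lower bound with~\eqref{eq:local} shows that $I\ge c$ near any~$\phi$ with $I(\phi)>c$, so~$I$ is lower semicontinuous.
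The lower bound also shows that $I\ge c$ outside~$Q_c$.
Hence $\{I\le c\}$ is a closed subset of~$Q_{c+1}$.
\end{proof}

\subsection{Application to stochastic Volterra systems}
To treat both regimes at once, consider continuous adapted processes of the form
\begin{equation}\label{eq:Z}
Z^\ep_t=z^\ep+\int_0^tK(t,s)\big(\beta^\ep_s\ds+\delta_\ep\,\alpha^\ep_s\,\D W_s\big),\qquad t\in\bT.
\end{equation}
Here the~$z^\ep$ are deterministic and converge to some~$z$, the processes~$\beta^\ep$ and~$\alpha^\ep$ are progressively measurable, and the matrix~$K$, which need not be square, satisfies Assumption~\ref{assu:K}.
Let also $G^\ep\ge0$ be progressively measurable processes such that $\norm{G^\ep}_q$ is exponentially bounded at scale~$\delta_\ep$.

\begin{lemma}[Exponential tightness]\label{lem:tight}
If $\abs{\beta^\ep}+\abs{\alpha^\ep}\le C(\abs{Z^\ep}+G^\ep)$, then $\{Z^\ep\}$ is exponentially tight.
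\end{lemma}

\begin{proof}
Take $p:=\delta_\ep^{-2}$, with~$\ep$ so small that $p\ge q\vee(4/a)$.
Given $L>0$ and $n>\abs{z^\ep}$, set
\[
\tau:=T\wedge\inf\Big\{t:\ \abs{Z^\ep_t}>n\ \text{ or }\int_0^t(G^\ep_s)^q\ds>L^q\Big\},
\qquad
\mu(t):=\norm{Z^\ep_t\one_{t\le\tau}}_{L^p(\Omega)}\le n.
\]
Let~$Y_t$ be the right-hand side of~\eqref{eq:Z} with~$\beta^\ep_s$ and~$\alpha^\ep_s$ multiplied by~$\one_{s\le\tau}$.
Then $Y_t=Z^\ep_t$ almost surely on $\{t\le\tau\}$.
For fixed $t'\le t$, bound the drift part of $Y_t-Y_{t'}$ by Cauchy--Schwarz and each coordinate of its stochastic part by~\eqref{eq:BDG}.
By~\eqref{eq:K},
\begin{align*}
\norm{Y_t-Y_{t'}}_{L^p(\Omega)}
&\le C(1+\delta_\ep\sqrt p)\,(t-t')^a\,\Big\lVert\int_0^{t\wedge\tau}\big(\abs{Z^\ep_s}^q+(G^\ep_s)^q\big)\ds\Big\rVert_{L^{p/q}(\Omega)}^{1/q}\\
&\le C(t-t')^a\Big(L^q+\int_0^t\mu(s)^q\ds\Big)^{1/q},
\end{align*}
where the second line uses $\delta_\ep\sqrt p=1$ and Minkowski's inequality.
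The choice $t'=0$ gives $\mu(t)^q\le C\big(1+L^q+\int_0^t\mu(s)^q\ds\big)$, so Gr\"onwall's lemma bounds~$\mu$ independently of~$n$ and~$\ep$.
Returning to the display,
\[
\norm{Y_t-Y_{t'}}_{L^p(\Omega)}\le C_L\big((t-t')/T\big)^a,
\]
with~$C_L$ independent of~$n$ and~$\ep$.

Let~$D_R$ be the set of continuous paths with $\abs{\phi_0}\le R$ whose increment over each dyadic interval $[(j-1)2^{-k}T,\,j2^{-k}T]\subset\bT$, $k\ge0$, has norm at most $R\,2^{-ka/2}$.
It is closed and, by dyadic chaining, bounded in $(a/2)$-H\"older norm, so it is compact.
For $R>\abs{z}+1$, Markov's inequality yields
\[
\bP(Z^\ep\notin D_R,\ \tau=T)\le\sum_{k\ge0}2^k\Big(\frac{C_L2^{-ka/2}}{R}\Big)^p\le2\Big(\frac{C_L}{R}\Big)^p.
\]
Since $\tau=T$ when $\norm{Z^\ep}_\bT\le n$ and $\norm{G^\ep}_q\le L$, we may let $n\to\infty$ and obtain
\[
\cL(Z^\ep\notin D_R)\le\log(C_L/R)\vee\cL\big(\norm{G^\ep}_q>L\big).
\]
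It remains to choose~$L$ large, and then~$R$.
\end{proof}

\begin{lemma}[Exclusion of non-solutions]\label{lem:exclusion}
Fix $\phi\in\cW^d$, $v\in L^2$, and bounded deterministic Borel functions~$\bar\beta$ and~$\bar\alpha$ on~$\bT$.
Suppose that for all $L,\lambda>0$ there is $\rho>0$ such that, for small~$\ep$,
\begin{equation}\label{eq:close}
\norm{\beta^\ep-\bar\beta}_q+\norm{\alpha^\ep-\bar\alpha}_q\le\lambda
\qquad\text{on }\big\{Z^\ep\in B(\phi,\rho),\ \norm{G^\ep}_q\le L\big\}.
\end{equation}
If $\phi_t\ne z+\int_0^tK(t,s)(\bar\beta_s+\bar\alpha_sv_s)\ds$ for some $t\in\bT$, then~\eqref{eq:exclusion} holds.
\end{lemma}

\begin{proof}
Pick a coordinate~$i$ in which the left-hand side minus the right-hand side equals $\Delta\ne0$, and let~$k$ be the $i$-th row of $K(t,\cdot)$.
Fix $L,\lambda>0$, and choose a deterministic step function~$g$ with $\norm{k\bar\alpha-g}_2\le\lambda$.
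By~\eqref{eq:Z}, the local martingale $M:=\int_0^\cdot(k_s\alpha^\ep_s-g_s)\,\D W_s$ satisfies
\begin{align*}
\delta_\ep M_T-\Delta={}&(Z^\ep_t-\phi_t)^{(i)}-(z^\ep-z)^{(i)}-\int_0^Tk_s(\beta^\ep_s-\bar\beta_s)\ds\\
&+\int_0^T(k_s\bar\alpha_s-g_s)v_s\ds-\int_0^Tg_s\,\D(\delta_\ep W-w^v)_s.
\end{align*}
The last integral is a finite combination of increments, so its modulus is at most $C_g\norm{\delta_\ep W-w^v}_\bT$ for some $C_g\ge1$.
Take $\rho\le\lambda/C_g$ for which~\eqref{eq:close} holds, and let~$E_\ep$ be the event in~\eqref{eq:exclusion} intersected with $\{\norm{G^\ep}_q\le L\}$.
For small~$\ep$, \eqref{eq:K} and~\eqref{eq:close} show that, on~$E_\ep$,
\[
\abs{\delta_\ep M_T-\Delta}\le C\lambda
\qquad\text{and}\qquad
\langle M\rangle_T=\norm{k\alpha^\ep-g}_2^2\le C\lambda^2,
\]
where~$C$ depends only on $K$, $T$ and~$v$.
If $C\lambda\le\abs{\Delta}/2$, then~\eqref{eq:Bernstein} gives $\cL(E_\ep)\le-\Delta^2/(8C\lambda^2)$.
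The limit in~\eqref{eq:exclusion}, which exists by monotonicity, is thus at most the larger of this number and $\cL(\norm{G^\ep}_q>L)$.
Let $\lambda\to0$ and $L\to\infty$.
\end{proof}

\subsection{Large deviations}
For $v\in L^2$, let~$\cG^0_v$ be the set of all $\phi\in\cW^d$ which solve
\begin{equation}\label{eq:LDPlimit}
\phi_t=x_0+\int_0^tK(t,s)\big[b(s,\phi_s)+\sigma(s,\phi_s)v_s\big]\ds,\qquad t\in\bT.
\end{equation}

\begin{theorem}[Large deviations]\label{thm:LDP}
Let \textbf{\textup{H1--H3}} and Assumptions~\ref{assu:K} and~\ref{assu:relax} hold, with~$\Gamma$ admissible at scale~$\vartheta_\ep$.
Then $\{X^\ep\}$ obeys an LDP in~$\cW^d$ with speed~$\vartheta_\ep^{-2}$ and rate function~\eqref{eq:I}.
\end{theorem}

\begin{proof}
The process~$X^\ep$ has the form~\eqref{eq:Z} with $\delta_\ep=\vartheta_\ep$, $\beta^\ep=b_\ep(\cdot,X^\ep)$ and $\alpha^\ep=\sigma_\ep(\cdot,X^\ep)$.
Set $G^\ep:=1+\Gamma(X^\ep)$. We claim that $\norm{G^\ep}_q$ is exponentially bounded.
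In case~(b) of Definition~\ref{def:adm}, this is Lemma~\ref{lem:adm}.
In case~(a), \textbf{H3} allows us to apply Lemma~\ref{lem:tight} to the subsystem $(X^\ep)^{(\Upsilon)}$, with the constant~$1$ in place of~$G^\ep$.
Its supremum norm is therefore exponentially bounded, and the claim follows from the local boundedness of~$\Gamma$.
By~\eqref{eq:growth} and Lemma~\ref{lem:tight}, $\{X^\ep\}$ is then exponentially tight.

For any $\phi\in\cW^d$, \textbf{H2} gives~\eqref{eq:close} with $\bar\beta=b(\cdot,\phi)$ and $\bar\alpha=\sigma(\cdot,\phi)$.
Lemma~\ref{lem:exclusion} thus yields~\eqref{eq:exclusion} whenever $\phi\notin\cG^0_v$, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\subsection{Moderate deviations}
Let $h_\ep\to\infty$ with $\ell_\ep:=\vartheta_\ep h_\ep\to0$.
We add three hypotheses from~\cite{JP22}. The H\"older condition on~$\sigma$, labelled \textbf{H6} there, is not needed.
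\begin{itemize}
\item[\textbf{H5.}] Each map $b(t,\cdot)$ is of class~$C^1$, with gradient bounded uniformly in $(t,x)$.
\item[\textbf{H7.}] $X^\ep_0-x_0=o(\ell_\ep)$.
\item[\textbf{H8.}] $\abs{b_\ep(t,x)-b(t,x)}\le\nu_\ep\,\Xi(x)$, where $\nu_\ep=o(\ell_\ep)$ and~$\Xi$ is admissible at scale~$h_\ep^{-1}$.
\end{itemize}
By \textbf{H5}, \eqref{eq:K} and Picard iteration, equation~\eqref{eq:LDPlimit} with $v=0$ has a unique solution~$\Xb$. For the same reason, the linear equation
\[
\psi_t=\int_0^tK(t,s)\big[\nabla b(s,\Xb_s)\psi_s+\sigma(s,\Xb_s)v_s\big]\ds,\qquad t\in\bT,
\]
has a unique solution $\cT^0_v\in\cW^d$ for each $v\in L^2$.

\begin{theorem}[Moderate deviations]\label{thm:MDP}
Let \textbf{\textup{H2, H3, H5, H7, H8}} and Assumption~\ref{assu:K} hold, with~$\Gamma$ admissible at scale~$\vartheta_\ep$.
Then $\eta^\ep:=(X^\ep-\Xb)/\ell_\ep$ obeys an LDP in~$\cW^d$ with speed~$h_\ep^2$ and rate function
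\[
\Lambda(\psi):=\inf\Big\{\half\norm{v}_2^2:\ v\in L^2,\ \psi=\cT^0_v\Big\}.
\]
\end{theorem}

\begin{proof}
The process~$\eta^\ep$ has the form~\eqref{eq:Z} with $\delta_\ep=h_\ep^{-1}$, $z=0$ and
\[
\beta^\ep=\frac{b_\ep(\cdot,X^\ep)-b(\cdot,\Xb)}{\ell_\ep},\qquad\alpha^\ep=\sigma_\ep(\cdot,X^\ep).
\]
Set $G^\ep:=1+\abs{X^\ep}+\Gamma(X^\ep)+\Xi(X^\ep)$.
The first paragraph of the previous proof shows that $\norm{X^\ep}_\bT$ and $\norm{\Gamma(X^\ep)}_q$ are exponentially bounded at scale~$\vartheta_\ep$, hence also at the larger scale~$\delta_\ep$.
At scale~$\delta_\ep$ the same is true of $\norm{\Xi(X^\ep)}_q$, by local boundedness or by Lemma~\ref{lem:adm}, and therefore of~$\norm{G^\ep}_q$.
By~\eqref{eq:growth}, \textbf{H5} and \textbf{H8} we have $\abs{\beta^\ep}+\abs{\alpha^\ep}\le C(\abs{\eta^\ep}+G^\ep)$, so $\{\eta^\ep\}$ is exponentially tight by Lemma~\ref{lem:tight}.

Given $\psi\in\cW^d$, put $\bar\beta:=\nabla b(\cdot,\Xb)\psi$ and $\bar\alpha:=\sigma(\cdot,\Xb)$.
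On the event $\{\eta^\ep\in B(\psi,\rho),\ \norm{G^\ep}_q\le L\}$,
\[
\norm{\beta^\ep-\bar\beta}_q\le\frac{\nu_\ep}{\ell_\ep}L+C\rho+\Big\lVert\frac{b(\cdot,\Xb+\ell_\ep\psi)-b(\cdot,\Xb)}{\ell_\ep}-\nabla b(\cdot,\Xb)\psi\Big\rVert_q,
\]
and the last term, which is deterministic, tends to zero by dominated convergence.
On the same event $\norm{X^\ep-\Xb}_\bT\le\ell_\ep(\norm{\psi}_\bT+\rho)$, so by \textbf{H2} the norm $\norm{\alpha^\ep-\bar\alpha}_q$ is bounded by a deterministic quantity tending to zero.
Thus~\eqref{eq:close} holds, and Lemma~\ref{lem:exclusion} gives~\eqref{eq:exclusion} whenever $\psi\ne\cT^0_v$.
We conclude by Theorem~\ref{thm:abstract} applied to the singletons $\{\cT^0_v\}$, for which Assumption~\ref{assu:relax} is automatic.
\end{proof}

\subsection{Convolution and non-convolution kernels}

\begin{lemma}\label{lem:kernels}
Assumption~\ref{assu:K} holds if each entry~$k$ of~$K$ is of one of the following types, for some $\gamma\in(0,1)$:
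\begin{enumerate}[(i)]
\item $k(t,s)=k_0(t-s)$ for $s\le t$, where $k_0\in L^2$ and, as $h\downarrow0$,
\[
\int_0^h\abs{k_0(t)}^2\dt+\int_0^{T-h}\abs{k_0(t+h)-k_0(t)}^2\dt=O(h^\gamma);
\]
\item the map $f\mapsto\int_0^\cdot k(\cdot,s)f_s\ds$ is bounded from~$L^2$ to the $\gamma$-H\"older functions, and $\sup_t\norm{k(t,\cdot)}_{r_0}$ is finite for some $r_0>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\norm{k(t,\cdot)-k(t',\cdot)}_2\le C\abs{t-t'}^{\gamma/2}$, by a change of variables in~(i) and by duality in~(ii).
In case~(i) and for $0<\theta<\gamma/2$,
\[
\int_0^Th^{-1-2\theta}\int_0^{T-h}\abs{k_0(t+h)-k_0(t)}^2\dt\,\D h<\infty.
\]
This says that~$k_0$ lies in the Sobolev space $W^{\theta,2}(0,T)$, which is contained in $L^{2/(1-2\theta)}$ by~\cite[Theorem~6.7]{DPV12}.
So in both cases $k(t,\cdot)$ is bounded in some~$L^{r_0}$ with $r_0>2$.
Interpolating between~$L^2$ and~$L^{r_0}$ by H\"older's inequality gives the required bound for every $r\in(2,r_0)$.
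\end{proof}

Type~(i) contains the kernels of~\cite[Assumption~2.3]{JP22}.
Type~(ii) contains those of~\cite[Assumptions~3.25 and~3.28]{JP22}, because Riemann--Liouville integration of order greater than~$\half$ maps~$L^2$ boundedly into a H\"older space.
Under \textbf{H4}, the moment bounds in~\cite[Assumption~3.9 and H8]{JP22} give alternative~(b) of Definition~\ref{def:adm} for~$\Gamma$ and for~$\Xi$.
In view of Remark~\ref{rem:relax}, Theorems~\ref{thm:LDP} and~\ref{thm:MDP} therefore contain the LDP, the MDP and the non-convolution extension of Jacquier and Pannier~\cite[Theorems~3.11, 3.20 and~3.29]{JP22}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to rough volatility}\label{sec:rvol}

The results of~\cite{JP22} on the rough Heston model are conditional on pathwise uniqueness.
Huber~\cite{Huber26} and Neuman~\cite{Neuman26} have since shown, independently, that this property fails for all $H\in(0,\half)$ and all positive values of the parameters $y_0,\kappa,\theta,\xi$ below.
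We check that the small-time LDP and MDP hold nonetheless.

Let $k(t):=t^{H-\half}$, the usual normalising constant being absorbed into~$\kappa$ and~$\xi$. Let $\varrho\in[-1,1]$ and $\bar\varrho:=\sqrt{1-\varrho^2}$.
After the small-time rescaling of~\cite[Section~4.1]{JP22}, the log-price and the variance solve
\begin{align*}
X^\ep_t&=-\frac{\ep^{H+\half}}{2}\int_0^tY^\ep_s\ds+\ep^H\int_0^t\sqrt{Y^\ep_s}\,\big(\bar\varrho\,\D W^{(1)}_s+\varrho\,\D W^{(2)}_s\big),\\
Y^\ep_t&=y_0+\int_0^tk(t-s)\Big(\ep^{H+\half}\kappa(\theta-Y^\ep_s)\ds+\ep^H\xi\sqrt{Y^\ep_s}\,\D W^{(2)}_s\Big).
\end{align*}
A continuous weak solution with $Y^\ep\ge0$ exists by~\cite[Theorem~6.1]{ALP19}.
We extend the square root by zero to negative arguments and denote convolution on $[0,t]$ by~$*$.
For a control $(u,v)$, equation~\eqref{eq:LDPlimit} becomes
\begin{equation}\label{eq:Heston}
\phi=\int_0^\cdot\sqrt{\vphi_s}\,(\bar\varrho u_s+\varrho v_s)\ds,\qquad\vphi=y_0+\xi\,k*(\sqrt{\vphi}\,v).
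\end{equation}

\begin{corollary}
The family $(X^\ep,Y^\ep)$ obeys an LDP with speed~$\ep^{-2H}$ and the rate function~\eqref{eq:I} associated with~\eqref{eq:Heston}.
It obeys the MDP of Theorem~\ref{thm:MDP} whenever $h_\ep\to\infty$ and $\ep^Hh_\ep\to0$.
\end{corollary}

\begin{proof}
Take $\vartheta_\ep=\ep^H$, $b=0$, $\Gamma=0$, $\nu_\ep=\ep^{H+\half}$ and $\Xi(x)=C(1+\abs{x})$.
Only Assumption~\ref{assu:relax} requires an argument.
Let $(\phi,\vphi)$ solve~\eqref{eq:Heston}, and write $f:=\xi\sqrt\vphi\,v$.

We first show that $\vphi\ge0$.
Otherwise~$\vphi$ attains a negative minimum at some $t>0$.
Then~$f$ vanishes near~$t$, so $\chi:=\vphi-\vphi_t\ge0$ is Lipschitz near~$t$, where it is zero.
Let~$l$ be the multiple of $s\mapsto s^{-H-\half}$ for which $l*k=1$.
Since $l*\chi=(y_0-\vphi_t)\,l*1+1*f$ and~$l$ is decreasing, we have for small $h>0$
\[
(y_0-\vphi_t)\,l(t)\,h\le(l*\chi)_t-(l*\chi)_{t-h}\le\int_{t-h}^tl(t-s)\chi_s\ds=o(h),
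\]
which is absurd.

We now use the perturbation of~\cite[Section~4.2.3]{JP22}, namely $\vphi^n:=\vphi+\frac{\xi}{n}\,k*1$ for $n\ge1$.
It satisfies $\vphi^n\ge\vphi^1/n\ge c/n$, where $c:=\min\vphi^1>0$.
Put
\[
v^n:=\frac{\sqrt\vphi\,v+1/n}{\sqrt{\vphi^n}},\qquad\phi^n:=\int_0^\cdot\sqrt{\vphi^n_s}\,(\bar\varrho u_s+\varrho v^n_s)\ds.
\]
Then $(\phi^n,\vphi^n)$ solves~\eqref{eq:Heston} with control $(u,v^n)$ and converges uniformly to $(\phi,\vphi)$, while $\abs{v^n}\le\abs{v}+(cn)^{-1/2}$.
It is the only solution for this control.
Indeed $\abs{\sqrt y-\sqrt{\vphi^n_s}}\le\sqrt{n/c}\,\abs{y-\vphi^n_s}$ for all $y\in\bR$, so by Cauchy--Schwarz the difference~$e$ between~$\vphi^n$ and the second component of another solution satisfies $e_t^2\le C_n\int_0^t(v^n_s)^2e_s^2\ds$, and vanishes.
Starting from a nearly optimal $(u,v)$ and taking~$n$ large gives Assumption~\ref{assu:relax}.
\end{proof}

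%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Controlled moments: Proof of Lemma~\ref{lem:adm}}\label{app}

We claim that, for every Borel set $A\subset\cW^m$ and all $\delta,N>0$,
\begin{equation}\label{eq:transfer}
\sup_{v\in\cA_N}\bP\big(W+\delta^{-1}w^v\in A\big)\le\half
\qquad\Longrightarrow\qquad
\delta^2\log\bP(W\in A)\le-\frac N4.
\end{equation}
To deduce the lemma, fix~$N$ and take $\delta=\delta_\ep$ and $A=\{w:\norm{\Phi(\cG^\ep(w))}_q>L\}$.
By Fubini's theorem and Markov's inequality, the supremum is at most $C_N/L^q$ uniformly in~$\ep$.
Hence $\cL(\norm{\Phi(X^\ep)}_q>L)\le-N/4$ for large~$L$, and~$N$ is arbitrary.

The claim also follows from the Bou\'e--Dupuis formula~\cite{BD98}, and~\cite{BFZ26} derives exponential estimates by that route.
We prove it directly with F\"ollmer's drift~\cite{Follmer85,Lehec13}.
Assume $\bP(W\in A)>0$.
Let $f(w)$ be a smooth function of finitely many values $w_{t_1},\dots,w_{t_n}$, with bounded derivatives and $0<\inf f\le f\le1$. Set $\bar f:=\bE[f(W)]$ and
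\[
u_s(w):=\frac{\sum_{i:\,t_i>s}\bE\big[\nabla_if(w_{\cdot\wedge s}+W-W_{\cdot\wedge s})\big]}{\bE\big[f(w_{\cdot\wedge s}+W-W_{\cdot\wedge s})\big]}.
\]
It\^o's formula, applied to $\log\bE[f(W)\,\vert\,\cF_t]$ between consecutive times~$t_i$, gives
\[
\log\frac{f(W)}{\bar f}=\int_0^Tu_s(W)\cdot\D W_s-\half\norm{u(W)}_2^2.
\]
The functional~$u$ is non-anticipative, bounded and Lipschitz in~$w$, so $U=W+\int_0^\cdot u_s(U)\ds$ has a strong solution.
By Girsanov's theorem, the law of~$U$ has density $f/\bar f$ with respect to Wiener measure.
Evaluating the last display along~$U$ and taking expectations,
\[
\half\bE\big[\norm{u(U)}_2^2\big]=\bE\Big[\log\frac{f(U)}{\bar f}\Big]\le-\log\bar f.
\]
Let $v\in\cA_N$ equal $\delta u(U)$ until $\int_0^\cdot\abs{v_s}^2\ds$ reaches~$N$, and zero afterwards.
Then $U=W+\delta^{-1}w^v$ unless $\delta^2\norm{u(U)}_2^2>N$.
The hypothesis in~\eqref{eq:transfer} and Markov's inequality therefore give
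\[
\frac{\bE[f(W)\one_A(W)]}{\bar f}=\bP(U\in A)\le\half-\frac{2\delta^2}{N}\log\bar f.
\]
Such functions~$f$ approximate~$\one_A$ in~$L^1$ of Wiener measure.
In the limit, the left-hand side tends to~$1$ and~$\bar f$ tends to $\bP(W\in A)$, which proves~\eqref{eq:transfer}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
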